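\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\XX{\mathbb X}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\MM{\mathcal M}
\newcommand\WW{\mathcal W}
\newcommand\uno{\mathbf 1}
\newcommand\supp{\operatorname{supp}}
\newcommand\res{\operatorname{res}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\begin{document}

\title[The Cartier--Helgason theorem]{The Cartier--Helgason theorem for planar graphs
and for finite range random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{31C20; 31C35, 60J50, 20F67, 16S34}
\keywords{$\la$-polyharmonic functions, Martin kernel, Poisson transform, planar graph,
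free group, hyperbolic group, harmonic measure}

\begin{abstract}
We ask when all $\la$-harmonic functions of a random walk, with no condition on sign or
growth, are boundary integrals of the Martin kernel. This holds for every nearest
neighbour walk on a one-ended planar graph whose minimal Martin boundary is infinite.
For a symmetric, finitely supported law $\mu$ on a free group, it holds if and only if
$\la-\mu$ is irreducible in the group algebra. On acylindrically hyperbolic groups with
trivial finite radical, it holds for almost all symmetric laws with suitable finite supports.
We deduce representations of $\la$-polyharmonic functions, and an algebraic
criterion for two harmonic measures of a free group to be singular.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A positive harmonic function on the unit disk is the Poisson integral of a measure on the
circle. {\sc Helgason}~\cite{He} showed that positivity can be dropped if measures are
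replaced with analytic functionals, and that the same is true for eigenfunctions of the
hyperbolic Laplacian. Thus the extremal positive solutions of the equation account for
\emph{all} of its solutions. The polyharmonic version is due to
{\sc Picardello, Salvatori and Woess}~\cite{PSW}.

Martin's theory extends the statement on positive functions to every transient Markov chain.
The discrete counterpart of Helgason's theorem was found by {\sc Cartier}~\cite{Ca} for
nearest neighbour walks on trees; see also {\sc Fig\`a-Talamanca and Steger}~\cite{FS} and
{\sc Bux, Hilgert and Weich}~\cite{BHW}. {\sc Picardello and Woess}~\cite{PiWo} extended it to
$\la$-polyharmonic functions, and on this basis {\sc Sava-Huss and Woess}~\cite{SW} obtained
Dirichlet, Riquier and Fatou theorems on regular trees.

All of this work relies on the fact that the walk cannot get around a vertex, which makes the Martin
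kernel locally constant. That fails once the graph has cycles or the walk can jump.
The Martin boundary is still known in many such cases: see {\sc Derriennic}~\cite{De} for free
groups, {\sc Ancona}~\cite{An} and {\sc Gou\"ezel}~\cite{Go} for hyperbolic graphs and groups, and
{\sc Angel et al.}~\cite{ABGN} for planar triangulations. But these results concern positive
functions. Away from trees, the representations of signed functions of large growth
that we know of rest on explicit formulas or on commutative harmonic analysis, as in
{\sc Bobenko, Mercat and Suris}~\cite{BMS}. Here we study the Cartier--Helgason theorem when no such
formulas exist. The problem is formulated in \S\ref{sec:integral}.

In \S\ref{sec:planar} we treat planar graphs with one end. By Theorem \ref{thm:planar}, the
representation holds for \emph{every} nearest neighbour walk, as soon as there are infinitely many
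minimal $\la$-harmonic functions. We assume no reversibility, hyperbolicity, degree bound or group action.
This covers all regular tessellations of the hyperbolic plane. Any infinite set of boundary points
suffices, a discrete substitute for the analyticity of the Poisson kernel.
{\sc Benjamini and Schramm}~\cite{BS} proved that transient planar graphs of bounded degree carry
non-constant bounded harmonic functions. For one-ended triangulations we find that every harmonic
function agrees with a bounded one on any given finite set.

In \S\ref{sec:free} we turn to finitely supported laws $\mu$ on free groups. Here the
representation can fail, and the obstruction is algebraic. For symmetric $\mu$ and $\la$ above the
spectral radius $\rho$, Theorem \ref{thm:free} says that it holds \emph{if and only if $\la-\mu$ is irreducible
in the group algebra}. Sufficiency extends to all $\la\in\C\setminus[-\rho,\rho]$, and necessity to all
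non-elementary hyperbolic groups. On free groups, irreducibility is generic for every symmetric generating support.
The method also determines when two finite range walks on a free group have singular harmonic
measures: this happens unless a non-zero finite linear combination of translates of one measure equals
such a combination for the other (Theorem \ref{thm:measures}).

Finally, in \S\ref{sec:hyp} we consider hyperbolic groups and, more generally, acylindrically
hyperbolic groups, whose Martin boundary is in general unknown. If there is no non-trivial finite normal
subgroup, then any finite symmetric generating set can be enlarged by four elements so that the representation holds
for almost every symmetric law with that support (Theorem \ref{thm:hyp}). The extension to
$\la$-polyharmonic functions is Corollary \ref{cor:poly}.

\section{Martin kernels and boundary integral representations}\label{sec:integral}

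Let $X$ be a countably infinite set with a root $o$. Let $P=\bigl(p(x,y)\bigr)$ be an irreducible
stochastic matrix on $X$ with finitely many non-zero entries in each row and column. A function
$f:X\to\C$ is \emph{$\la$-polyharmonic of order $n$} if $(\la I-P)^nf=0$, and
\emph{$\la$-harmonic} if this holds with $n=1$. Put
$$
\rho=\limsup_{n\to\infty}p^{(n)}(x,y)^{1/n},\qquad
G(x,y|\la)=\sum_{n\ge0}p^{(n)}(x,y)\,\la^{-n-1}.
$$
We call $\la>0$ \emph{admissible} if the series converges. Every $\la>\rho$ is admissible.

For admissible $\la$, we write $K(\cdot,\xi|\la)$, $\xi\in\MM(\la)$, for the minimal positive
$\la$-harmonic functions with value $1$ at $o$. The \emph{minimal Martin boundary} $\MM(\la)$ is non-empty, and
each of these functions is a limit of quotients $G(\cdot,y_n|\la)/G(o,y_n|\la)$ with $y_n\to\infty$.
Every non-negative $\la$-harmonic function has the form
\begin{equation}\label{eq:rep}
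h(x)=\int_{\MM(\la)}K(x,\xi|\la)\,d\nu(\xi)
\end{equation}
for a unique finite Borel measure $\nu$; see \cite[\S24]{Wbook}. In particular, distinct minimal
kernels are linearly independent.

\begin{dfn}\label{def:H}
A \emph{test function} on $\MM(\la)$ is a finite linear combination of the functions $K(x,\cdot|\la)$,
$x\in X$. A \emph{distribution} is a linear functional on the test functions, written as an integral.
We say that $P$ has the \emph{Helgason property at $\la$} if every $\la$-harmonic function has the form
\eqref{eq:rep} for a distribution $\nu$. This distribution is then unique.
\end{dfn}

For nearest neighbour walks on a regular tree, the test functions are the locally constant functions
on the space of ends. So these are the distributions of \cite{Ca,PiWo,SW}, and Cartier's theorem
asserts the Helgason property.

Let $\ell_0(X)$ be the space of finitely supported functions, regarded as row vectors, and let
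$\langle\varphi,f\rangle=\sum_x\varphi(x)f(x)$. The annihilator in $\ell_0(X)$ of any family of
$\la$-harmonic functions contains
$$
\WW=\{\psi(\la I-P):\psi\in\ell_0(X)\}.
$$
We call the family \emph{total} if its annihilator equals $\WW$.

\begin{lem}\label{lem:dual}
For $\la\in\C$ and a family $(k_\xi)_{\xi\in\Xi}$ of $\la$-harmonic functions, the following are equivalent.
\begin{itemize}
\item[(a)] The family is total.
\item[(b)] On each finite set, each $\la$-harmonic function coincides with a finite linear combination
of the $k_\xi$.
\item[(c)] Each $\la$-harmonic function has the form $h(x)=\int_\Xi k_\xi(x)\,d\nu(\xi)$, where $\nu$ is a linear
functional on the span of the functions $\xi\mapsto k_\xi(x)$.
\end{itemize}
\end{lem}

\begin{proof}
The algebraic dual of $\ell_0(X)$ is $\C^X$, and $\WW^\perp$ is the space of $\la$-harmonic functions.
Let $\mathcal A$ be the annihilator of the family. The span in (c) is $\ell_0(X)/\mathcal A$, so the
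functions represented there form $\mathcal A^\perp$. By finite-dimensional duality, $\mathcal A^\perp$ also
consists of the functions that coincide with a combination of the $k_\xi$ on each finite set. Finally,
$\mathcal A^\perp=\WW^\perp$ if and only if $\mathcal A=\WW$.
\end{proof}

By \eqref{eq:rep}, the Helgason property holds as soon as some family of non-negative $\la$-harmonic
functions is total. As in \cite{PiWo}, polyharmonic functions are reached by differentiating with respect to $\la$.

\begin{pro}\label{pro:poly}
For $\la$ in an open interval, let $k_\xi(\cdot|\la)$, $\xi\in\Xi$, be $\la$-harmonic functions whose values depend
smoothly on $\la$, with $\la$-derivatives $k_\xi^{(j)}$. Suppose that the family is total for a given $\la$. Then every
$\la$-polyharmonic function of order $n$ has the form
$$
f(x)=\sum_{j=0}^{n-1}\int_\Xi k_\xi^{(j)}(x|\la)\,d\nu_j(\xi)
$$
with linear functionals $\nu_j$ on $\C^\Xi$. On each finite set, $f$ coincides with a finite linear combination of the
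$k_\xi^{(j)}(\cdot|\la)$, $j<n$.
\end{pro}

\begin{proof}
We have $(\la I-P)k_\xi^{(j)}=-j\,k_\xi^{(j-1)}$. If $\varphi$ annihilates all $k_\xi^{(j)}$ with $j<n$, then
$\varphi=\psi(\la I-P)$, and $\psi$ annihilates those with $j<n-1$. By induction,
$\varphi\in\ell_0(X)(\la I-P)^n$, so that $\langle\varphi,f\rangle=0$. This gives the second assertion. It also
shows that $f$ defines a linear functional on the span of the vectors
$\bigl(k^{(j)}_{\,\cdot}(x|\la)\bigr)_{j<n}\in(\C^\Xi)^n$, $x\in X$. Any linear extension to $(\C^\Xi)^n$ provides
the $\nu_j$.
\end{proof}

\section{Planar graphs}\label{sec:planar}

In this section, $X$ is a connected, locally finite, simple planar graph with \emph{one end}: removing a
finite set of vertices leaves exactly one infinite component. The walk is of \emph{nearest neighbour} type,
that is, for $x\ne y$ we have $p(x,y)>0$ precisely when $x\sim y$. We fix an admissible $\la$.

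\begin{theorem}\label{thm:planar}
Suppose that $\MM(\la)$ is infinite. Then every finite subset of $X$ lies in a finite set $F$ for which there is
an integer $k$ with the following property. For any distinct $\xi_1,\dots,\xi_k\in\MM(\la)$ and any
$\la$-harmonic $h$, there are unique $c_1,\dots,c_k\in\C$ with
$$
h(x)=\sum_{j=1}^kc_j\,K(x,\xi_j|\la)\quad\text{for all }x\in F.
$$
In particular, every infinite set of minimal Martin kernels is total, and $P$ has the Helgason property at $\la$.
\end{theorem}

The hypothesis on $\MM(\la)$ is clearly necessary for the Helgason property whenever the space of
$\la$-harmonic functions has infinite dimension.

A \emph{nodal domain} of a real function $f$ is a connected component of $\{f>0\}$ or of $\{f<0\}$. We shall
compare an upper and a lower bound for their number, in the manner of {\sc Cheng}'s multiplicity bound~\cite{Ch}.
For related uses of planarity, see {\sc Curtis, Ingerman and Morrow}~\cite{CIM} and
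{\sc Bou-Rabee, Cooperman and Ganguly}~\cite{BCG}. The upper bound does not need planarity.

\begin{lem}\label{lem:courant}
All nodal domains of a real $\la$-harmonic function $f$ are infinite. If
$f=\sum_{j=1}^kc_jK(\cdot,\xi_j|\la)$ with $\xi_j\in\MM(\la)$, then there are at most $k$ of them.
\end{lem}

\begin{proof}
Let $Q=P/\la$. For a nodal domain $W$, put $g_W=|f|\,\uno_W$. At neighbours of $W$ outside $W$, the function $f$ is
zero or has the opposite sign. Hence $Qg_W\ge g_W$. If $W$ were finite, then $Q^ng_W\to0$ by admissibility,
which is impossible.

In the second case, $Q^ng_W$ increases to a non-zero $\la$-harmonic function
$h_W\le\sum_j|c_j|K(\cdot,\xi_j|\la)$. By uniqueness in \eqref{eq:rep}, $h_W$ is a non-negative combination of the
$K(\cdot,\xi_j|\la)$. Suppose that the same $\xi_j$ occurs for two domains $W\ne W'$. At each vertex one of
$g_W,g_{W'}$ vanishes, so for some $c>0$,
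$$
c\,K(\cdot,\xi_j|\la)\le\min\{h_W,h_{W'}\}\le(h_W-g_W)+(h_{W'}-g_{W'}).
$$
Apply $Q^n$. The left side does not change and the right side tends to $0$, a contradiction.
\end{proof}

A \emph{ray} is a one-sided infinite path without repeated vertices. For finite $F\subset X$, let $\kappa(F)$ be
the least cardinality of a set $Z\subset X$ that meets every ray starting in $F$. Here $Z$ may intersect $F$, so that
\begin{equation}\label{eq:step}
\kappa(F)\le\kappa(F\cup\{v\})\le\kappa(F)+1.
\end{equation}
A real $\la$-harmonic function that vanishes on such a set $Z$ vanishes on $F$. Otherwise, a nodal domain
would contain a ray that starts in $F$ and misses $Z$. Therefore
\begin{equation}\label{eq:dim}
\dim\{h|_F: h\text{ is $\la$-harmonic}\}\le\kappa(F).
\end{equation}

Fix a drawing of $X$ in the plane. It determines a cyclic order of the edges at each vertex. Let $T$ be a finite subtree
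of $X$ with at least one edge and with vertex set $F$. At $v\in F$, the edges of $T$ cut the cyclic order into
intervals, the \emph{corners} at $v$. An edge from $F$ to $X\setminus F$ is \emph{outgoing}. We call $T$
\emph{combed} if, at each of its vertices, all outgoing edges lie in a single corner.

A single edge is combed. If $T$ is combed and $v\in F$ has an outgoing edge, we \emph{grow $T$ at $v$} by adding the first
outgoing edge of that corner, together with its endpoint. The new tree is again combed: the other outgoing edges at
$v$ remain in one corner, and the new vertex has only one corner.

\begin{pro}\label{pro:nodal}
Let $F$ be the vertex set of a combed tree $T$, and let $k\le\kappa(F)$ be odd. Then every real $\la$-harmonic function
$f\not\equiv0$ that vanishes on $F$ has at least $k+1$ nodal domains.
\end{pro}

\begin{proof}
Call a zero of $f$ \emph{active} if $f$ is non-zero at one of its neighbours. By $\la$-harmonicity, $f$ takes both
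signs among the neighbours of an active vertex.

We grow $T$ as long as possible at non-active vertices, each time choosing an available vertex that joined the tree
earliest. The function $f$ vanishes on all the resulting trees. Let $C$ be the union of their vertex sets, and let $Z$ be the set
of active vertices in $C$. There is no edge between $C\setminus Z$ and $X\setminus C$.

Suppose that $|Z|<k$. The set $X\setminus C$ contains a nodal domain and is therefore infinite. Since $X$ has one end, $C$ is finite.
Then every ray from $F$ leaves $C$ and so meets $Z$, contrary to $\kappa(F)\ge k$. Hence one of our combed trees, say
$T'$, contains $k$ active vertices.

Walk around $T'$ and list, in cyclic order, the edges from $T'$ to $\{f\ne0\}$. Give each of them the sign of $f$ at its
endpoint. Since $T'$ is combed, the edges that issue from one active vertex are consecutive in this list, and both signs occur
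among them. So the list has at least $k$ sign changes. The number of sign changes in a cyclic list is even, so there are at least $k+1$. Choose
edges $e_0,\dots,e_k$ in cyclic order with alternating signs, and let $W_i$ be the nodal domain in which $e_i$ ends.
Indices are taken modulo $k+1$.

If $W_i=W_j$ with $i\ne j$, then $e_i$, a path in $W_i$, $e_j$ and a path in $T'$ form a cycle. The domains $W_{i-1}$ and $W_{i+1}$
have the opposite sign, so they do not meet this cycle. By the cyclic order, they lie on different sides of it. Both are
infinite, which contradicts the assumption that $X$ has one end. Thus the $W_i$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Start from an edge and grow the tree, always at an available vertex that joined earliest. We obtain combed trees whose vertex sets
$F_n$ exhaust $X$, one vertex at a time. As $\MM(\la)$ is infinite, \eqref{eq:dim} shows that $\kappa(F_n)\to\infty$.
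By \eqref{eq:step}, there are arbitrarily large $F=F_n$ for which $k=\kappa(F)$ is odd.

By Lemma \ref{lem:courant} and Proposition \ref{pro:nodal}, no non-trivial real combination of $k$ distinct minimal kernels vanishes on
$F$. Their restrictions to $F$ are therefore linearly independent. By \eqref{eq:dim}, they form a basis of the space of restrictions
of all $\la$-harmonic functions. Now apply Lemma \ref{lem:dual}.
\end{proof}

\begin{cor}\label{cor:planar}
{\rm(a)} Suppose that $X$ is hyperbolic with infinite boundary, and that $\inf_{x\sim y}p(x,y)>0$. Then $P$ has the
Helgason property at every $\la>\rho$.

{\rm(b)} For any $X$ and $P$ as in this section, the space of bounded harmonic functions is either finite-dimensional or total.
\end{cor}

\begin{proof}
(a) By Ancona's theorem, $\MM(\la)$ is the hyperbolic boundary; see \cite{An} and \cite[\S27]{Wbook}.

(b) Suppose that the dimension is infinite. Then $P$ is transient. Let $\nu$ be the measure that represents the constant function $1$.
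The bounded harmonic functions are the integrals of $K(x,\cdot|1)$ against $g\,d\nu$, where $g\in L^\infty(\nu)$. Hence $\nu$ is not
carried by a finite set. If $\varphi$ annihilates all these functions, then $\langle\varphi,K(\cdot,\xi|1)\rangle=0$ for
$\nu$-almost all $\xi$, and so for infinitely many $\xi$. By Theorem \ref{thm:planar}, $\varphi\in\WW$.
\end{proof}

For simple random walk on a transient, one-ended planar triangulation of bounded degree, the dimension in (b) is infinite
by \cite{ABGN}.

\section{Free groups and factorisation}\label{sec:free}

From now on, $X=\Ga$ is a finitely generated group, $o=e$, and $p(x,y)=\mu(x^{-1}y)$. The probability measure $\mu$
has finite support, which generates $\Ga$ as a semigroup. We write convolution as a product, and identify $\ell_0(\Ga)$ with the
group algebra $R=\C\Ga$. With $a=\la-\mu$, the space $\WW$ is the left ideal $Ra$. An element of $R$ is
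\emph{irreducible} if it is neither a unit nor a product of two non-units.

Let $\Ga$ be free of rank $r\ge2$, with Cayley tree $T$. Then $R$ has no zero divisors, and its units are the non-zero multiples
of group elements, because $\Ga$ is orderable. We shall use the theorem of {\sc Cohn}~\cite{Co} and
{\sc Lewin}~\cite{Le} that \emph{every left ideal of $R$ is a free $R$-module}.

Cartier's theorem does not extend to all $\mu$. If $\mu_0$ is the law of simple random walk and $\mu=(\mu_0+\mu_0^2)/2$, then
$1-\mu=\frac12(2+\mu_0)(1-\mu_0)$. Both walks have the same Martin kernels at $\la=1$. But the $(-2)$-harmonic functions of $\mu_0$
are harmonic for $\mu$ as well. We shall see that for symmetric laws, factorisation is the only obstruction.

We assume that either $\la$ is admissible, or $\mu$ is symmetric and $\la\in\C\setminus[-\rho,\rho]$. In the second case,
$G(x,y|\la)$ is the kernel of the $\ell^2$-resolvent. A \emph{Martin function} is a non-zero pointwise limit
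$h=\lim_nc_nG(\cdot,y_n|\la)$, where $c_n\in\C$ and $y_n$ converges to an end of $T$. It is $\la$-harmonic. For
admissible $\la$, every minimal kernel is a Martin function.

\begin{theorem}\label{thm:free}
{\rm(a)} Martin functions exist. The annihilator of the translates of any Martin function is a principal left ideal $Rb$, where
$b$ is a right divisor of $\la-\mu$. If $\la-\mu$ is irreducible, then these translates form a total family.

{\rm(b)} Let $\mu$ be symmetric and $\la>\rho$. Then $P$ has the Helgason property at $\la$ if and only if $\la-\mu$ is
irreducible. The ``only if'' part holds on every non-elementary hyperbolic group.
\end{theorem}

For the proof we introduce cut-off operators. For an oriented edge $\ep=(x,y)$ of $T$, let $T_\ep$ be the
branch of all vertices closer to $y$ than to $x$. The \emph{successors} of $\ep$ are the edges $(y,z)$ with $z\ne x$.
Write $G=G(e,\cdot|\la)$, and let $L$ be the largest length of an element of $\supp\mu$. For $\varphi\in R$, put
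$$
u=(\varphi G)\cdot\uno_{T_\ep}\quad\text{(pointwise product)},\qquad\varphi_\ep=u\,a .
$$
At distance greater than $L$ from $\ep$, the function $\varphi_\ep$ coincides with $\varphi\cdot\uno_{T_\ep}$. In particular,
$\varphi_\ep\in R$. Moreover,
\begin{equation}\label{eq:cut}
\varphi_\ep\,G=(\varphi G)\cdot\uno_{T_\ep}\,.
\end{equation}
In the resolvent case this holds because $u\in\ell^2(\Ga)$. For admissible $\la$, it follows from
$u-u(\mu/\la)^n=\varphi_\ep\sum_{j<n}\mu^j\la^{-j-1}$ and $|u|(\mu/\la)^n\le|\varphi|\,G\,(\mu/\la)^n\to0$.

If $\varphi$ vanishes on $T_\ep$, then $\varphi_\ep$ is supported within distance $L$ of $\ep$. Hence there is $m_0$ such that for
every $\ep$,
\begin{equation}\label{eq:fin}
\dim\operatorname{span}\{G(x,\cdot|\la)\cdot\uno_{T_\ep}:x\notin T_\ep\}\le m_0\,.
\end{equation}

The next proposition is the key step. The spaces $V_\ep$ in its proof form a matrix system of the kind used by
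{\sc Kuhn and Steger}~\cite{KS} to construct representations.

\begin{pro}\label{pro:principal}
Let $J\supset Ra$ be a left ideal such that $\varphi_\ep\in J$ for all $\varphi\in J$ and all edges $\ep$. Then $J$ is principal.
In particular, if $a$ is irreducible, then $J=Ra$ or $J=R$.
\end{pro}

\begin{proof}
Consider the module $N=R/J\cong RG/JG$, and let $\bar x\in N$ be the class of $x\in\Ga$. By \eqref{eq:cut}, multiplication by
$\uno_{T_\ep}$ induces a projection $\pi_\ep$ of $N$. We have $\ga\pi_\ep=\pi_{\ga\ep}\ga$ for $\ga\in\Ga$, and
$\pi_\ep\pi_{\ep'}=0$ when the two branches are disjoint. The space $JG$ contains $RaG=R$, so finite sets of vertices are negligible.
Therefore
$$
\pi_\ep=\sum_{\ep'\text{ successor of }\ep}\pi_{\ep'}\,,\qquad
\sum_{\ep\text{ starting at }x}\pi_\ep=\mathrm{id}.
$$
Let $V_\ep=\operatorname{span}\{\pi_\ep\bar x:x\notin T_\ep\}$. This space is finite-dimensional by \eqref{eq:fin}, and
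$\ga V_\ep=V_{\ga\ep}$. The group acts freely on the oriented edges, with finitely many orbits. So the external direct sum
$E=\bigoplus_\ep V_\ep$ is a free $R$-module of some finite rank $m$.

Let $\sigma:E\to N$ be summation. It is onto by the second identity above. Let $\tau:E\to E$ send $v\in V_\ep$ to the family of
all $\pi_{\ep'}v\in V_{\ep'}$, where $\ep'$ runs through the successors of $\ep$. Both maps are $R$-linear, and $\sigma\tau=\sigma$. We claim that
$$
0\longrightarrow E\xrightarrow{\;1-\tau\;}E\xrightarrow{\;\sigma\;}N\longrightarrow0
$$
is exact. If $v=\tau v$, then $v=\tau^nv$ for all $n$. The support of $\tau^nv$ leaves every finite set, so $v=0$.

Next, let $\sigma v=0$. Modulo $(1-\tau)E$, we may replace any component of $v$ by its image under $\tau$. After finitely many
replacements, $v$ is supported on edges that point away from $e$ and all have the same distance from $e$. Their branches are disjoint.
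Applying the corresponding $\pi_\ep$ to $\sigma v=0$ shows that every component vanishes. This proves exactness.

Compare this sequence with $0\to J\to R\to N\to0$. Schanuel's lemma gives $J\oplus R^m\cong R^{m+1}$. The module $J$ is free, and
tensoring with the trivial module $\C$ shows that its rank is $1$. Thus $J=Rb$ and $a=cb$ for some $b,c\in R$. If $a$ is irreducible,
one of $b,c$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
(a) Since $a$ is not a unit, $G$ has infinite support. Choose $y_n$ converging to an end $\xi$, with $G(e,y_n|\la)\ne0$.
Pass to a subsequence such that each sequence $t_n(x)=G(x,y_n|\la)$ is eventually zero or eventually non-zero, and such that all quotients of
sequences of the second kind converge in $\C\cup\{\infty\}$.

Suppose that $x_0,\dots,x_j$ are of the second kind, with $t_n(x_i)=o\bigl(t_n(x_{i+1})\bigr)$ for $i<j$. Then the $G(x_i,\cdot|\la)$ are
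linearly independent on every branch around $\xi$. Choosing a branch that contains no $x_i$, we get $j<m_0$ from \eqref{eq:fin}.
Hence there is $x_*$ for which $t_n(x)/t_n(x_*)$ has a finite limit for every $x$. This limit is a Martin function.

Now let $h=\lim c_nG(\cdot,y_n|\la)$ be any Martin function, and let $J$ be the annihilator of its translates. This is a proper left
ideal containing $Ra$. We have
$$
\langle\varphi,h(\ga^{-1}\cdot)\rangle=\lim_nc_n\,(\varphi G)(\ga y_n),
$$
and $\uno_{T_\ep}(\ga y_n)$ is eventually constant. By \eqref{eq:cut}, Proposition \ref{pro:principal} applies to $J$.

(b) The ``if'' part follows from (a). For the converse, let $\Ga$ be any non-elementary hyperbolic group. By Ancona's theorem, the Martin
compactification is the hyperbolic one, and all boundary points are minimal. The element $a$ is not a unit, as there are non-zero
$\la$-harmonic functions.

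Suppose that $a=cb$. Since $\mu$ is symmetric and $\la>\rho$, the element $a$ has the inverse $G$ in the von Neumann algebra of $\Ga$.
In this algebra one-sided inverses are two-sided. So $b$ and $c$ are invertible there, and $bGc=1$. With $\check c(y)=c(y^{-1})$, this yields
\begin{equation}\label{eq:bGc}
\sum_{x,y}b(x)\,G(x,\ga y|\la)\,\check c(y)=0\qquad\text{for all }\ga\ne e.
\end{equation}
Given boundary points $\xi,\eta$, we can let $\ga\to\xi$ in such a way that $\ga^{-1}\to\eta$, because the pairs of fixed points of
hyperbolic elements are dense among all pairs. By symmetry,
$$
\frac{G(x,\ga y|\la)}{G(e,\ga|\la)}
=\frac{G(x,\ga y|\la)}{G(e,\ga y|\la)}\cdot\frac{G(y,\ga^{-1}|\la)}{G(e,\ga^{-1}|\la)}
\longrightarrow K(x,\xi|\la)\,K(y,\eta|\la).
$$
So \eqref{eq:bGc} gives $\langle b,K(\cdot,\xi|\la)\rangle\,\langle\check c,K(\cdot,\eta|\la)\rangle=0$ for all $\xi,\eta$. Thus one of
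$b,\check c$ annihilates all Martin kernels, and lies in $Ra$ if the Helgason property holds. If $b=\psi cb$ with $\psi\in R$, then
$\psi c=1$, and $c$ is a unit of $R$. If $\check c\in Ra$, the same argument applied to $a=\check a=\check b\,\check c$ shows that $b$ is a unit.
\end{proof}

Irreducibility can often be read off from the Laurent polynomial $\hat\mu\in\C[z_1^{\pm1},\dots,z_r^{\pm1}]$, the image of $\mu$ under
abelianisation. We pass through determinants of matrix evaluations, as {\sc Helton, Klep and Vol\v ci\v c}~\cite{HKV} do for free algebras.

\begin{pro}\label{pro:irr}
Let $\la\in\C$ be transcendental over the field $\mathbb K$ generated by the values of $\mu$. If $\la-\hat\mu$ is irreducible, then so is $\la-\mu$.
\end{pro}

\begin{proof}
Let $\mathcal O$ be the coordinate ring of $\mathrm{GL}_n^{\,r}$. It is factorial over any field. For $c\in R$, write
$c(Y)$ for its value at $Y\in\mathrm{GL}_n^{\,r}$. Let $\res$ be restriction to tuples of diagonal matrices, so that
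$\res\det c(Y)=\prod_{j=1}^n\hat c(z^{(j)})$ with independent variables $z^{(1)},\dots,z^{(n)}$.

We claim that $\res$ maps every irreducible factor of $\det(\la-\mu(Y))$ in $\mathcal O_\C$ to a non-unit. Factor
$\det(t-\mu(Y))$ into monic irreducible polynomials $\chi_i\in\mathcal O_{\mathbb K}[t]$. Each $\res\chi_i$ is a non-empty product of
factors $t-\hat\mu(z^{(j)})$, so $\res\chi_i(\la)$ is a non-unit. The ring $\mathcal O_{\mathbb K(\la)}$ is a localisation of
$\mathcal O_{\mathbb K}[t]$, so $\chi_i(\la)$ is irreducible in it. Its irreducible factors over $\C$ are therefore conjugate under
$\operatorname{Aut}(\C/\mathbb K(\la))$, up to units. These automorphisms commute with $\res$. If one factor restricted to a unit, then
all would, and so would $\chi_i(\la)$. This proves the claim.

Let $c$ be a factor of $\la-\mu$ that is not a unit. Then the class $v$ of $1$ in $R/Rc$ is non-zero. Let $V$ be the span of the $wv$, where
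$w$ runs through a ball of $T$ around $e$ that contains $\supp c$. For each free generator $s$, extend the injection
$s:V\cap s^{-1}V\to V$ to some $Y_s\in\mathrm{GL}(V)$. Then $w(Y)v=wv$ for all $w$ in the ball, so $c(Y)v=0$. For $n=\dim V$,
$\det c(Y)$ is thus a non-unit divisor of $\det(\la-\mu(Y))$. By the claim, $\hat c$ is a non-unit. Hence a factorisation of
$\la-\mu$ into two non-units would give one of $\la-\hat\mu$.
\end{proof}

\begin{cor}\label{cor:generic}
Let $S$ be any finite symmetric generating set of the free group. For Lebesgue-almost every symmetric $\mu$ with support $S$, the element
$\la-\mu$ is irreducible for all but countably many $\la\in\C$.
\end{cor}

\begin{proof}
The map $z\mapsto\bigl(\hat s(z)+\hat s(z)^{-1}\bigr)_{s\in S}$ on $(\C^*)^r$ has finite fibres, so its image has dimension $r\ge2$. By
Bertini's theorem \cite[Thm.~6.3]{Jo}, the preimage of a generic affine hyperplane is reduced and irreducible. Thus, for almost every
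$\mu$, the polynomial $\la-\hat\mu$ is irreducible for all but finitely many $\la$. Only countably many $\la$ are algebraic over $\mathbb K$.
\end{proof}

\section{Singularity of harmonic measures}\label{sec:measures}

We stay on the free group and take $\la=1$. The Martin boundary is the space $\partial T$ of ends \cite{De}. The \emph{harmonic measure}
$\nu$ is the unique probability measure on $\partial T$ with $\mu\nu=\nu$, and its translates satisfy $d(x\nu)/d\nu=K(x,\cdot|1)$. The space
$R\nu$ consists of the finite linear combinations of these translates.

Equivalence of harmonic measures can be expressed by comparing Green metrics; see {\sc Blach\`ere, Ha\"issinsky and Mathieu}~\cite{BHM}.
For the related problem of comparing spaces of bounded harmonic functions, see {\sc Hartman, Hru\v skov\'a and Segev}~\cite{HHS}. The
following criterion involves only finitely supported data.

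\begin{theorem}\label{thm:measures}
Let $\mu,\mu'$ be two laws as in \S\ref{sec:free}, not necessarily symmetric, with harmonic measures $\nu,\nu'$.
\begin{itemize}
\item[(a)] The measures $\nu,\nu'$ are mutually singular if and only if $R\nu\cap R\nu'=\{0\}$.
\item[(b)] If $1-\mu$ is irreducible, they are non-singular if and only if $\nu\in R\nu'$.
\item[(c)] If $1-\mu$ and $1-\mu'$ are irreducible, the measures are non-singular if and only if
$$
(1-\mu)\,\varphi=\psi\,(1-\mu')\quad\text{for some }\varphi,\psi\in R\text{ with }\varphi\notin R(1-\mu').
$$
They are equal if and only if $1-\mu$ is a positive multiple of $1-\mu'$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:cut}, $\varphi_\ep\nu$ is the restriction of $\varphi\nu$ to the boundary arc $\partial T_\ep$. Hence $R\nu$ is stable under
such restrictions. By \eqref{eq:fin}, the restrictions to $\partial T_\ep$ of the $x\nu$, $x\notin T_\ep$, span a finite-dimensional space
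$V_\ep\subset R\nu$. Define $V'_\ep\subset R\nu'$ in the same way.

(a) A common element of $R\nu$ and $R\nu'$ is absolutely continuous with respect to both measures, so it vanishes if they are singular.

Suppose that they are not singular, and let $f$ be the density of the absolutely continuous part of $\nu'$ with respect to $\nu$. By
Lebesgue differentiation, there is $\xi$ with $f(\xi)>0$ such that, in total variation,
$$
\bigl\|(\nu'-f(\xi)\nu)|_{U_n}\bigr\|=o\bigl(\nu(U_n)\bigr).
$$
Here $U_n=\partial T_{\ep_n}$, and $\ep_n$ is the $n$-th edge of the ray from $e$ to $\xi$. Along a subsequence, $\ep_n=\ga_n\ep$ for a fixed edge
$\ep$. The measures
$$
\frac{\ga_n^{-1}(\nu|_{U_n})}{\nu(U_n)}\in V_\ep\quad\text{and}\quad
\frac{\ga_n^{-1}(\nu'|_{U_n})}{f(\xi)\,\nu(U_n)}\in V'_\ep
$$
have distance tending to $0$, and the first ones are probability measures. As both spaces have finite dimension, there is a limit point, which is
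a probability measure in $V_\ep\cap V'_\ep$.

(b) Proposition \ref{pro:principal} applies to $J=\{\varphi:\varphi\nu\in R\nu'\}$. If the measures are non-singular, then
$J\ne R(1-\mu)$ by (a). Hence $J=R$, that is, $\nu\in R\nu'$. The converse follows from (a).

(c) By Proposition \ref{pro:principal}, $\{\varphi:\varphi\nu'=0\}=R(1-\mu')$, and likewise for $\nu$. So the displayed condition says that
$R\nu'$ contains a non-zero $\mu$-stationary complex measure. The positive and negative parts of a real stationary measure are stationary. Hence
every stationary complex measure is a multiple of $\nu$, and (b) applies.

If $\nu=\nu'$, then $R(1-\mu)=R(1-\mu')$, so $1-\mu=\alpha\ga(1-\mu')$ with $\alpha\in\C^*$ and $\ga\in\Ga$. Each of $1-\mu$ and $1-\mu'$ has
exactly one positive coefficient, at $e$, and at least two negative ones. Therefore $\alpha>0$ and $\ga=e$. The converse is clear.
\end{proof}

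For simple random walk, $1-\mu$ is irreducible by Cartier's theorem and Theorem \ref{thm:free}(b). So the harmonic measure of a finite range walk
is singular with respect to the uniform distribution on $\partial T$, unless the latter is a finite linear combination of its translates.

\section{Hyperbolic and acylindrically hyperbolic groups}\label{sec:hyp}

An isometric action on a graph $\XX$ is \emph{acylindrical} if for every $c$ there is $C$ such that, for any two vertices at distance at least $C$,
at most $C$ group elements move both by at most $c$. A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a
hyperbolic graph; see {\sc Osin}~\cite{Os}. Examples are the non-elementary hyperbolic groups, most mapping class groups, and $\operatorname{Out}(F_n)$, $n\ge2$.

\begin{theorem}\label{thm:hyp}
Let $\Ga$ be a finitely generated acylindrically hyperbolic group with no non-trivial finite normal subgroup. Let $S_0$ be a finite symmetric
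generating set. Then there are $g,g'\in\Ga$ with the following property. For Lebesgue-almost every symmetric $\mu$ with support
$S=S_0\cup\{g^{\pm1},g'^{\pm1}\}$, the Helgason property holds at $\la=1$ and at all but countably many $\la>\rho$.
\end{theorem}

We shall construct one Martin kernel that depends analytically on $\mu$ and $\la$, and then let the walk degenerate to simple random walk on a
free subgroup. Fix the action on $\XX$ and a vertex $v_0\in\XX$. Put $\|x\|=d_\XX(v_0,xv_0)$ for $x\in\Ga$.

For the moment, let $S$ be any finite symmetric generating set, with word metric $d$. For a symmetric weight $z:S\to[0,\infty)$, put
$Q_z(x,y)=z(x^{-1}y)$. Let $\Omega$ be the open set of strictly positive symmetric weights for which $\|Q_z\|<1$ on $\ell^2(\Ga)$. Its
elements are the weights $\mu/\la$ with $\la>\rho$.

\begin{pro}\label{pro:analytic}
Let $g\in\Ga$ be loxodromic on $\XX$. For $z\in\Omega$ there is a minimal positive solution $h_z$ of $Q_zh=h$, with $h_z(e)=1$ and
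$h_z(gx)=\omega(z)h_z(x)$ for some $\omega(z)>1$, such that $z\mapsto h_z(x)$ is real analytic on $\Omega$ for every $x$.
\end{pro}

The first step of the proof follows {\sc Sisto}~\cite{Si}. Return kernels on neighbourhoods of abelian subgroups are used in a similar way by
{\sc Dussaule et al.}~\cite{DGGP}.

\begin{proof}
\emph{Step 1: paths far from $\langle g\rangle$ advance slowly.}
Choose $n(x)\in\Z$ such that $g^{n(x)}v_0$ is a point of $\langle g\rangle v_0$ nearest to $xv_0$, and such that $n(gx)=n(x)+1$. By hyperbolicity,
$n(\cdot)$ is Lipschitz with respect to $d$. Also, there are $c$ and $N$ such that, if $|n(x)-n(x')|\ge N$, then every geodesic from $xv_0$ to $x'v_0$
passes within distance $c$ of each $g^mv_0$ with $m$ between $n(x)$ and $n(x')$. By acylindricity, we can enlarge $N$ so that only finitely many
elements move both $v_0$ and $g^Nv_0$ by at most $2c$.

For every $\ell$ there is then $D$ such that
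\begin{equation}\label{eq:slow}
d(x,x')\le\ell\ \text{ and }\ d(x,\langle g\rangle)>D\quad\Longrightarrow\quad|n(x)-n(x')|<N.
\end{equation}
Indeed, let $d(x,x')\le\ell$ and $|n(x)-n(x')|\ge N$, and put $m=\min\{n(x),n(x')\}$. Then $x^{-1}g^m$ moves $v_0$ and $g^Nv_0$ to within distance $c$
of two vertices on a fixed geodesic from $v_0$ to $x^{-1}x'v_0$. There are finitely many possibilities for $x^{-1}x'$ and for these two vertices.
For each of them, the choice of $N$ leaves finitely many possibilities for $x^{-1}g^m$. This bounds $d(x,\langle g\rangle)$.

\emph{Step 2: the return kernel.}
Let $Y=\{x:d(x,\langle g\rangle)\le D\}$. Let $Y_0\ni e$ be a finite set of representatives of the $\langle g\rangle$-orbits in $Y$. For $x\in\Ga$ and
$y\in Y$, let $E_z(x,y)$ be the total $z$-weight of all paths of positive length from $x$ to $y$ whose inner vertices avoid $Y$.

Fix $\theta<1$ and $M>1$. By \eqref{eq:slow}, such a path from $x$ to $g^ny$ has at least $\ell|n|/N-C$ steps, where $C$ does not depend on $n$. Choose
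$\ell$ with $\theta^{\ell/N}<1/M$. Then
\begin{equation}\label{eq:decay}
|E_z(x,g^ny)|\le C_x\,M^{-|n|}\qquad(x\in\Ga,\ y\in Y_0,\ n\in\Z),
\end{equation}
uniformly over all complex weights $z$ with $\|Q_{|z|}\|\le\theta$. The same holds for all larger $D$. So the finite matrix
$$
A(z,\omega)=\Bigl(\sum_{n\in\Z}E_z(x,g^ny)\,\omega^n\Bigr)_{x,y\in Y_0}
$$
is analytic for $\|Q_{|z|}\|<\theta$ and $1/M<|\omega|<M$. Let $r(z,\omega)$ be its spectral radius.

Let $z$ be non-negative and symmetric, with $\|Q_z\|\le\theta$. On $\ell^2(Y)$, the operator $I-E_z$ is the inverse of the compression of
$(I-Q_z)^{-1}$, so that $E_z\le\theta I$. Testing this on the functions $g^ny\mapsto v(y)\uno_{\{|n|\le j\}}$ and letting $j\to\infty$, we obtain
\begin{equation}\label{eq:r1}
r(z,1)\le\theta .
\end{equation}

\emph{Step 3: construction of $h_z$.}
Fix $z\in\Omega$. Let $w<1$ be the weight of some path from $e$ to $g$, and take $\theta>\|Q_z\|$ and $M>1/w$. For $\omega>0$, the matrix
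$A(z,\omega)$ is non-negative and irreducible. One of its powers has $(e,e)$-entry at least $w\omega$, so $r(z,1/w)\ge1$. By
{\sc Kingman}~\cite{Ki}, $\log r$ is convex in $\log\omega$. In view of \eqref{eq:r1}, there is exactly one $\omega=\omega(z)\in(1,M)$ with $r=1$. It
satisfies $\omega\le1/w$, and $\partial r/\partial\omega>0$ at this point. Hence $\omega(z)$ and the Perron vector $v_z$, normalised by $v_z(e)=1$, are
analytic near the given weight. By \eqref{eq:decay}, so is
\begin{equation}\label{eq:hz}
h_z(x)=\sum_{y\in Y_0}\sum_{n\in\Z}E_z(x,g^ny)\,\omega(z)^n\,v_z(y).
\end{equation}
We have $h_z(gx)=\omega(z)h_z(x)$ and $h_z=v_z$ on $Y_0$. Thus $h_z=E_z(h_z|_Y)$, and decomposition according to the first step gives $Q_zh_z=h_z$.

The identity $h_z=E_z(h_z|_Y)$ says that the Doob transform of $Q_z$ by $h_z$ almost surely visits $Y$ infinitely often. It therefore persists when $Y$
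is enlarged. By uniqueness of $\omega(z)$ and of the Perron vector, $h_z$ does not depend on the choice of $\theta$, $M$ and $D$. So it is analytic on all of $\Omega$.

As $Y_0$ is finite, the transformed chain also visits $\langle g\rangle$ infinitely often. Its trace there is an irreducible random walk on $\Z$.
By the Choquet--Deny theorem, the bounded harmonic functions of the chain are constant. This means that $h_z$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
\emph{Step 1: a free subgroup.}
There is a free subgroup $\Lambda=\langle x_1,x_2,x_3,x_4\rangle$ of rank $4$ whose orbit map to $\XX$ is a quasi-isometric embedding and which is
\emph{malnormal}, that is, $\Lambda\cap x\Lambda x^{-1}=\{e\}$ for $x\notin\Lambda$. Indeed, random subgroups are free and quasi-isometrically embedded in
$\XX$ by \cite{TT}. When the finite radical is trivial, they are hyperbolically embedded by \cite{MS}. Finally, a hyperbolically embedded subgroup meets
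its conjugates by outside elements in finite groups \cite{DGO}.

Put $g=x_1^mx_2$, $g'=x_3^mx_4$, $S_1=\{g^{\pm1},g'^{\pm1}\}$ and $H=\langle g,g'\rangle$. As a free factor of $\Lambda$, the group $H$ is malnormal in $\Ga$.
The four words in $S_1$ begin with different letters. By stability of quasi-geodesics, the Gromov products $(sv_0\,|\,s'v_0)_{v_0}$, for distinct
$s,s'\in S_1$, are bounded independently of $m$. By hyperbolicity, so is the smaller of $(y^{-1}v_0\,|\,sv_0)_{v_0}$ and
$(y^{-1}v_0\,|\,s'v_0)_{v_0}$, uniformly in $y$. Moreover, $\|s\|\to\infty$ as $m\to\infty$. With $C_0=\max_{s\in S_0}\|s\|$, we can therefore fix $m$ such that
\begin{equation}\label{eq:up}
\max\{\|ys\|,\|ys'\|\}\ge\|y\|+C_0+1\qquad(y\in\Ga,\ s\ne s'\in S_1).
\end{equation}

Let $\mu_1$ be uniform on $S_1$. Each coset $yH$ is a $4$-regular tree on which $\mu_1$ induces simple random walk, so $\|Q_{\mu_1}\|=\sqrt3/2$. Let $k$ be
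the Martin kernel of the tree $H$ at the end $g^\infty$, for $\la=1$, extended by $0$ outside $H$. Its translates by $H$ are multiples of the kernels at a
dense set of ends, and these kernels are locally constant in the end. Cartier's theorem, applied on each coset, shows that the annihilator of all
$\Ga$-translates of $k$ is $R(1-\mu_1)$.

\emph{Step 2: $h_z\to k$ pointwise as $z\to\mu_1$ within $\Omega$.}
Near $\mu_1$ we can use the construction above with fixed $\theta\in(\sqrt3/2,1)$, $M=5$ and $w=z(g)$. Let $(\omega,v)$ be a limit point of
$(\omega(z),v_z/|v_z|)$. Then $1\le\omega\le4$ and $A(\mu_1,\omega)v=v$, where $v\ge0$ and $v\ne0$.

We have $E_{\mu_1}(x,y)=0$ unless $xH=yH$. By malnormality, $\langle g\rangle$ acts freely on the cosets other than $H$. Choose $Y_0$ within a union of
cosets that lie in distinct $\langle g\rangle$-orbits. Then $A(\mu_1,\omega)$ is block diagonal with respect to $Y_0\cap H$ and $Y_0\setminus H$, and only
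$n=0$ contributes to the second block. This block does not depend on $\omega$, so its spectral radius is at most $\theta$ by \eqref{eq:r1}. Hence $v=0$
outside $H$.

The first block is irreducible. By convexity and \eqref{eq:r1}, it has a positive fixed vector for at most one $\omega\in[1,5)$, and that vector is unique
up to a factor. Now $k(gx)=3k(x)$, and the $k$-transformed walk on the tree $H$ passes through $g^n$ for all large $n$. So $k=E_{\mu_1}(k|_Y)$. It follows that
$\omega=3$ and that $v$ is a multiple of $k|_{Y_0}$. By \eqref{eq:decay} and \eqref{eq:hz}, $h_z\to k$.

\emph{Step 3: finite sets adapted to both walks.}
Let $\bar S=S\cup\{e\}$. Call $B\subset\Ga$ \emph{closed} if $x\in B$, $x'\in x\bar S^2$ and $\|x'\|\le\|x\|-1$ imply $x'\in B$. Every finite set lies in a finite
closed set, since the rule can be applied only boundedly many times in succession. Put $B^\circ=\{y:y\bar S\subset B\}$. We claim that for closed $B$ and $\psi\in R$,
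\begin{equation}\label{eq:closed}
\supp\bigl(\psi(1-\mu_1)\bigr)\subset B\quad\Longrightarrow\quad\supp\psi\subset B^\circ .
\end{equation}
We may assume that $\psi\ne0$ is supported in one coset of $H$. Let $U$ be the convex hull of $\supp\psi$ in this tree, and let $U'=U\cup(\supp\psi)S_1$.
A vertex of $U'\setminus U$ has exactly one neighbour in $U$, and that neighbour lies in $\supp\psi$. So the vertex belongs to the support of
$\psi(1-\mu_1)$, and hence to $B$.

Each $y\in U$ has at least two neighbours in $U'$. By \eqref{eq:up}, one of them, $y'$, satisfies $\|y'\|\ge\|y\|+C_0+1$. If $y'\in B$, then $y\in B$ and
$yS_0\subset B$, because $B$ is closed. Descending induction on $\|y\|$ gives $U'\cup US_0\subset B$, which proves \eqref{eq:closed}.

\emph{Step 4: counting dimensions.}
Let $B$ be finite and closed. By Step 1 and \eqref{eq:closed}, the annihilator in $\C^B$ of the translates of $k$ has dimension at most $|B^\circ|$. Hence the
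matrix $\bigl(k(\ga^{-1}x)\bigr)_{x\in B,\,\ga\in\Ga}$ has a non-zero minor of order $|B|-|B^\circ|$. Let $\Delta_B(z)$ be the same minor, formed with $h_z$ in
place of $k$. It is real analytic on $\Omega$, and it is non-zero near $\mu_1$ by Step 2.

If $\Delta_B(z)\ne0$, then the annihilator in $\C^B$ of the translates of $h_z$ has dimension at most $|B^\circ|$. It contains all $\psi(1-z)$ with
$\supp\psi\subset B^\circ$. These form a space of dimension $|B^\circ|$, because $\|Q_z\|<1$. So the two spaces coincide.

Let $B_1\subset B_2\subset\cdots$ be finite closed sets that exhaust $\Ga$. If $\Delta_{B_j}(\mu/\la)\ne0$ for all $j$, then the translates of
$h_{\mu/\la}$ are total, and the Helgason property holds at $\la$. Since $\Ga$ is non-amenable, the symmetric probability measures with support $S$ lie in
$\Omega$. They form an open simplex with $\mu_1$ in its closure. Each $\Delta_{B_j}$ therefore vanishes only on a null subset of this simplex. For $\mu$ outside the
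union of these null sets, each analytic function $\la\mapsto\Delta_{B_j}(\mu/\la)$ on $(\rho,\infty)$ is non-zero at $\la=1$, and so has at most countably many zeros.
\end{proof}

\begin{cor}\label{cor:poly}
Let $\mu$ be symmetric and $\la>\rho$. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $\Ga$ is hyperbolic with one end, and its Cayley graph with respect to $\supp\mu$ is planar.
\item[(ii)] $\Ga$ is free of rank at least $2$, and $\la-\mu$ is irreducible.
\item[(iii)] $\Ga$ and $S$ are as in Theorem \ref{thm:hyp}, and $\mu,\la$ avoid the exceptional sets in its proof.
\end{itemize}
Then there is an orbit $\Xi\subset\MM(\la)$ on which the Martin kernel is real analytic in $\la$, such that every $\la$-polyharmonic function of order $n$ has the form
$$
f(x)=\sum_{j=0}^{n-1}\int_\Xi\frac{\partial^j}{\partial\la^j}K(x,\xi|\la)\,d\nu_j(\xi)
$$
in the sense of Proposition \ref{pro:poly}.
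\end{cor}

\begin{proof}
Take the minimal kernels $h_{\mu/\la}(\ga^{-1}x)/h_{\mu/\la}(\ga^{-1})$, $\ga\in\Ga$, provided by Proposition \ref{pro:analytic}, whose proof does not use the
assumption on finite normal subgroups. In case (iii) we have just seen that they are total. In cases (i) and (ii), the Helgason property holds by Corollary
\ref{cor:planar} and Theorem \ref{thm:free}. Every orbit is dense in the hyperbolic boundary, and the Martin kernel is continuous there. So the kernels of one orbit are
already total. Now apply Proposition \ref{pro:poly}.
\end{proof}

Two questions remain open. We do not know whether irreducibility of $\la-\mu$ implies the Helgason property on every torsion-free non-elementary hyperbolic group.
Nor do we know whether Theorem \ref{thm:hyp} holds without enlarging the generating set.

\end{document}
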